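\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Ld}{\mathcal L}
\newcommand{\diff}{\mathrm d}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Connections with symplectic curvature as coadjoint orbits: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Fix a Hermitian line bundle over a compact manifold. Fine showed that its unitary connections with symplectic curvature form a symplectic manifold, on which the bundle isometries act with a moment map identifying each component with a coadjoint orbit. We give a short proof of this theorem. The vector field from Moser's argument, used in the original proof only to show transitivity, is used here to define the symplectic form. The moment-map identity is then the derivative of the change of variables formula, and closedness follows formally.
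\end{abstract}

\section{Introduction}

Let $M$ be a compact manifold of dimension $2n$, without boundary, and let $L$ be a Hermitian line bundle on it. A unitary connection $A$ determines a closed 2-form $\omega_A=\frac{i}{2\pi}F_A$. Denote by $\s$ the set of those $A$ for which $\omega_A$ is non-degenerate, and suppose that it is non-empty. Let $\G$ be the group of all unitary automorphisms of $L$, covering arbitrary diffeomorphisms of $M$, and let $\G_0$ be its identity component. Pulling back connections gives an action of $\G$ on $\s$. The purpose of this note is to give a short proof of the following result.

\begin{theorem}[Fine \cite{fine}]\label{main}
~
\begin{itemize}
\item
There is a symplectic form $\Omega$ on $\s$ which is preserved by $\G$;
\item
The action of $\G$ on $(\s,\Omega)$ is Hamiltonian, with an equivariant moment map $\mu\colon\s\to\Lie(\G)^*$;
\item
On every component of $\s$, the map $\mu$ is an embedding whose image is a coadjoint orbit of $\G_0$.
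\end{itemize}
\end{theorem}

As in \cite{fine}, a symplectic form is a closed 2-form with zero kernel at every point. Our $\Omega$ and $\mu$ are the same as Fine's.

The proof is in \S\ref{proof}. It rests on one fact, taken from the last step of Fine's argument: every tangent vector at $A\in\s$ is the Lie derivative of $A$ along a horizontal vector field. Consequently the derivative of an equivariant map on $\s$ can be read off from its equivariance. This replaces both of the integral computations in \cite{fine}. There is no integration by parts, no variation of a power of $\omega_A$ and no auxiliary almost complex structure.

In \S\ref{comparison} we match $\Omega$ with Fine's formula and with the Kirillov--Kostant--Souriau form, and compare the argument with earlier ones. In \S\ref{questions} we raise a question about the neighbouring orbits. For the uses of Theorem~\ref{main} in K\"ahler and Einstein geometry, see \cite{fine,cao-keller,fine-asd}.

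\section{The geometry of $\s$ via horizontal vector fields}

We work on the unit circle bundle $P\to M$ and identify forms on $M$ with their pull-backs to $P$. After multiplication by $\frac{i}{2\pi}$, a unitary connection is an $S^1$-invariant real 1-form $A$ on $P$ with $A(\xi)=1$, where $\xi=-2\pi\,\partial/\partial\theta$. With this normalisation $\diff A=\omega_A$. In the $C^\infty$ topology $\s$ is an open subset of an affine space modelled on $\Omega^1(M,\R)$. For $A\in\s$ we write $\vol_A=|\omega_A^n|/n!$ for the symplectic volume density on $M$.

The group $\G$ consists of the diffeomorphisms of $P$ which commute with $S^1$, and $\Lie(\G)$ consists of the $S^1$-invariant vector fields. For $\eta\in\Lie(\G)$, the function $A(\eta)$ descends to $M$, and $\eta$ generates the vector field $a_\eta(A)=\Ld_\eta A$ on $\s$. Square brackets always denote the bracket of vector fields on $P$.

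\subsection{Moment map, symplectic form and orbits}\label{proof}

Let $A\in\s$ and $a\in\Omega^1(M,\R)$. Since $\diff A$ is non-degenerate on $\ker A$, there is a unique vector field $\hat a$ on $P$ with $A(\hat a)=0$ and $\iota_{\hat a}\diff A=a$. (It depends on $A$ as well as on $a$.) By uniqueness it is $S^1$-invariant, so $\hat a\in\Lie(\G)$. By Cartan's formula it satisfies
\begin{equation}\label{hat}
A(\hat a)=0,\qquad \Ld_{\hat a}A=a.
\end{equation}

\begin{definition}\label{def}
For $A\in\s$, $a,b\in\Omega^1(M,\R)$ and $\eta\in\Lie(\G)$, put
\[
\Omega_A(a,b)=\int_M a(\hat b)\,\vol_A,
\qquad
\langle\mu(A),\eta\rangle=\mu_\eta(A)=\int_M A(\eta)\,\vol_A.
\]
\end{definition}

Both integrands depend smoothly on the 1-jet of $A$, and $\Omega$ is skew because $a(\hat b)=\diff A(\hat a,\hat b)$. The constructions of $\hat b$ and $\vol_A$ commute with pull-back by $g\in\G$. So a change of variables shows that $\Omega$ is $\G$-invariant and that
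\begin{equation}\label{equivariance}
\mu_{g^*\eta}(g^*A)=\mu_\eta(A).
\end{equation}
As $g^*\eta=\Ad_{g^{-1}}\eta$, this says that $\mu$ is $\G$-equivariant.

\begin{proposition}\label{moment}
The moment-map identity $\diff\mu_\eta=-\iota_{a_\eta}\Omega$ holds for all $\eta\in\Lie(\G)$.
\end{proposition}

\begin{proof}
Fix $A\in\s$ and $b\in T_A\s$. In (\ref{equivariance}) let $g$ run along the flow of $\hat b$ and differentiate at time zero. Since $\Ld_{\hat b}A=b$ and $\Ld_{\hat b}\eta=-[\eta,\hat b]$, we get
\[
\diff\mu_\eta(b)=\int_M A([\eta,\hat b])\,\vol_A.
\]
Applying $\Ld_\eta$ to $A(\hat b)=0$ gives $A([\eta,\hat b])=-a_\eta(\hat b)$. So the integral is $-\Omega_A(a_\eta,b)$.
\end{proof}

\begin{proposition}\label{symplectic}
$\Omega$ is closed and non-degenerate.
\end{proposition}

\begin{proof}
By invariance of $\Omega$ and Proposition \ref{moment},
\begin{equation}\label{closed}
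\iota_{a_\eta}\diff\Omega
=\Ld_{a_\eta}\Omega-\diff\,\iota_{a_\eta}\Omega
=0+\diff\diff\mu_\eta=0.
\end{equation}
By (\ref{hat}) every tangent vector to $\s$ is a value of some $a_\eta$, so $\diff\Omega=0$.

As $b$ varies, the projection of $\hat b$ runs over all vector fields $v$ on $M$. So if $\Omega_A(a,\cdot)=0$ then $\int_M a(v)\,\vol_A=0$ for every $v$, and hence $a=0$.
\end{proof}

This proves the first two parts of Theorem \ref{main}. For the third, note that $\Lie(\G)$ is the space of sections of the vector bundle $E=TP/S^1$ over $M$. Integration therefore includes the space $\D$ of smooth $E^*$-valued densities in $\Lie(\G)^*$. This is the usual smooth dual, and we give it the $C^\infty$ topology. A connection is a section of $E^*$, and $\mu(A)=A\otimes\vol_A$ lies in $\D$.

\begin{lemma}\label{orbits}
The map $\mu\colon\s\to\D$ is an embedding, and it takes each component of $\s$ onto a coadjoint orbit of $\G_0$.
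\end{lemma}

\begin{proof}
On the open set of $m\in\D$ for which the density $m(\xi)$ is positive, the map
\begin{equation}\label{split}
m\longmapsto\bigl(m/m(\xi),\ m(\xi)\bigr)
\end{equation}
is a diffeomorphism onto the space of pairs $(A,\sigma)$ of a connection and a positive density. Its inverse is $(A,\sigma)\mapsto A\otimes\sigma$. In these coordinates $\mu$ is the graph map $A\mapsto(A,\vol_A)$, so it is an embedding.

By equivariance, it remains to show that the components of $\s$ are the $\G_0$-orbits. The orbits are connected, and any two points of a component are joined by finitely many line segments in $\s$. Let $A_t=A_0+ta$, $0\le t\le1$, be such a segment, and let $\hat a_t$ be the field (\ref{hat}) associated to $a$ at $A_t$. Since $P$ is compact, $-\hat a_t$ generates an isotopy $g_t\in\G_0$ starting at the identity, and
\[
\frac{\diff}{\diff t}\,g_t^*A_t=g_t^*\bigl(a-\Ld_{\hat a_t}A_t\bigr)=0.
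\]
Hence $g_1^*A_1=A_0$.
\end{proof}

The proof of Theorem \ref{main} is now complete.

\begin{remark}
The use of Cartan's formula on $\s$ in (\ref{closed}) needs nothing beyond the product rule. Write $D$ for the directional derivative on the affine space of connections, and let $a,b$ be constant vector fields. The equations $\Ld_{a_\eta}\Omega=0$ and $D_aD_b\mu_\eta-D_bD_a\mu_\eta=0$ read
\begin{align*}
(D_{a_\eta}\Omega)(a,b)+\Omega(\Ld_\eta a,b)+\Omega(a,\Ld_\eta b)&=0,\\
(D_a\Omega)(b,a_\eta)+(D_b\Omega)(a_\eta,a)-\Omega(\Ld_\eta a,b)-\Omega(a,\Ld_\eta b)&=0,
\end{align*}
and their sum is $\diff\Omega(a_\eta,a,b)=0$.
\end{remark}

\subsection{Relation to earlier work}\label{comparison}

We first check that $\Omega$ is the expected form; this was not needed above. Let $v$ be the projection of $\hat b$ to $M$. The form $a\wedge\omega_A^n$ on $M$ is zero for reasons of degree, and contracting it with $v$ gives $a(v)\,\omega_A^n=n\,a\wedge b\wedge\omega_A^{n-1}$. With the symplectic orientation, then,
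\[
\Omega_A(a,b)=\frac{1}{(n-1)!}\int_M a\wedge b\wedge\omega_A^{n-1}.
\]
This is the definition in \cite{fine}, which was modelled on that of Atiyah and Bott \cite{atiyah-bott}. The formula for $\mu$ in Definition \ref{def} is taken directly from \cite{fine}. Moreover, Proposition \ref{moment} and the derivative of (\ref{equivariance}) give
\[
\Omega_A(a_\eta,a_\zeta)=\diff\mu_\zeta(a_\eta)=-\langle\mu(A),[\eta,\zeta]\rangle.
\]
The Lie bracket of a diffeomorphism group is minus the bracket of vector fields, so $\mu$ identifies $\Omega$ with the Kirillov--Kostant--Souriau form on each orbit.

Fine's proof treats each assertion separately. Non-degeneracy uses a compatible almost complex structure. Closedness comes from differentiating the wedge-product formula and applying Stokes' theorem. The two sides of the moment-map identity are computed separately, then matched using the contraction identity above and a second application of Stokes' theorem. The field $\hat a$ appears only afterwards, in the proof of transitivity. That step, which is Moser's argument \cite{moser} lifted to $P$, is the one we have kept: it is the second paragraph of the proof of Lemma \ref{orbits}.

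There is another route to closedness and the moment-map identity, through the equivariant characteristic forms of Ferreiro P\'erez (see \cite{fp1} and \cite[\S5]{fp2}). One takes the tautological connection over the product of $M$ with the space of connections, raises its equivariant curvature to the power $n+1$, and integrates over $M$. That construction is more general than ours, since it allows any curvature and has versions for other structure groups. On the other hand it uses equivariant Chern--Weil theory and fibre integration, and it leaves non-degeneracy and all of Lemma \ref{orbits} still to be proved. The field $\hat a$ is thus needed there too, and once it is available Propositions \ref{moment} and \ref{symplectic} make that machinery unnecessary.

The general ideas in \S\ref{proof} are classical. Differentiating equivariance, and then arguing as in (\ref{closed}), is a standard way to treat the symplectic form on a coadjoint orbit; see \cite{kirillov} for that theory. The description of the smooth dual by invariant 1-form densities is also standard (see, for example, \cite{dfms,gtv}), and (\ref{split}) is analogous to dividing the momentum density of a fluid by its mass density. What is added here is the observation that, with $\Omega$ written as in Definition \ref{def}, the two equations (\ref{hat}) let these ideas do the work of the earlier computations.

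\subsection{Further questions}\label{questions}

The coordinates (\ref{split}) are $\G$-equivariant, so they also describe the coadjoint orbits in $\D$ near $\mu(\s)$. Fix $A\in\s$. By the transitivity in Lemma \ref{orbits}, every $\G_0$-orbit of pairs $(A',\sigma)$ with $A'$ in the component of $A$ contains a pair $(A,f\,\vol_A)$. The positive function $f$ is unique up to the action of the stabiliser of $A$ in $\G_0$. Theorem \ref{main} concerns the case $f=1$, for which Fine relates integrality of the orbit to the Weinstein homomorphism \cite{fine}. It would be interesting to have a corresponding criterion for non-constant $f$.

\end{document}
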